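\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Boundary layers for a fractional porous medium equation]{Boundary layers for the porous medium equation involving the spectral fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large time behavior, up to the boundary, of nonnegative solutions of
$$u_t+(-\Delta_\Omega)^s u^m=0\quad\mbox{in } (0,\infty)\times\Omega$$
in the range $2s\le 1-1/m$, where Bonforte, Figalli and V\'azquez found that convergence in relative error to the separable solution can fail. For $2s<1-1/m$ the separable solution has to be corrected by a self-similar boundary layer, whose profile is the unique monotone solution of a one dimensional integral equation. For data bounded by a multiple of the distance to the boundary, we prove convergence in relative error to the corrected solution, uniformly in $\Omega$, and we obtain the exact growth of the slope at the boundary. For $2s=1-1/m$ the layer becomes a sharp front, which we locate.
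\end{abstract}

\maketitle

\section{Introduction}

Aronson and Peletier \cite{AP} proved that the nontrivial nonnegative solutions of the porous medium equation in a bounded domain, with zero boundary values, all approach one separable solution, and that they do so in relative error. The initial datum is thus forgotten everywhere, even at the boundary. The same question has been studied for the nonlocal problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}
u_t+\cL u^m=0 & \mbox{in } (0,\infty)\times\Omega,\\[1mm]
u(0,\cdot)=u_0 & \mbox{in } \Omega,
\end{array}\right.
\end{equation}
where $m>1$, $\Omega\subset\R^N$ is a bounded domain of class $C^2$, $N\ge2$, and $\cL$ is a fractional Laplacian of order $2s$ with Dirichlet condition, see \cite{BSV,BV}. We write
$$d(x)=\operatorname{dist}(x,\partial\Omega),\qquad \nu=\frac1{m-1},\qquad \sigma=\frac{2sm}{m-1},\qquad b=\frac{\sigma}{m}=\sigma-2s .$$
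The separable solution is $t^{-\nu}S(x)$, where $S>0$ solves $\cL S^m=\nu S$, and convergence in relative error means
\begin{equation}\label{rel}
\lim_{t\to\infty}\ \sup_{x\in\Omega}\Big|\frac{t^\nu u(t,x)}{S(x)}-1\Big|=0 .
\end{equation}
For the restricted fractional Laplacian \eqref{rel} is always true, see \cite{BSV,BFR}, and \cite{HJX} for recent results on boundary regularity.

In this article $\cL=(-\Delta_\Omega)^s$ is the spectral power of the Dirichlet Laplacian. For this operator Bonforte, Figalli and V\'azquez \cite{BFV} proved that $t^\nu u\to S$ uniformly, and that \eqref{rel} holds when $\sigma>1$. They also discovered that it fails when $\sigma\le1$, that is, when $2s\le1-1/m$. Indeed, if $u_0\le Cd$, then $u(t)\le C(t)d^{1/m}$, so that $u(t,x)/S(x)\to0$ as $x\to\partial\Omega$, at every time. They called this \emph{anomalous boundary behaviour}. Their sharp asymptotic results require $u(t)$ to be comparable to $S$, and what replaces \eqref{rel} in the anomalous case was left open.

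Our purpose is to answer this question. Let $\cG=\cL^{-1}$ and $U_0=\cG u_0$. The answer is expressed through the ratio of two potentials,
\begin{equation}\label{R}
R(t,x)=\frac{t^\nu U_0(x)}{\cG S(x)} .
\end{equation}
We always assume
\begin{itemize}
\item[(H1)] $u_0$ is bounded, nonnegative and not identically zero,
\end{itemize}
and we use one of the following hypotheses at the boundary.
\begin{itemize}
\item[(H2)] There is $\gamma\in(\sigma,1]$ such that
$$\frac{U_0(y_k)\,d(y_k)^{-\gamma}}{U_0(x_k)\,d(x_k)^{-\gamma}}\to1$$
whenever $d(x_k)\to0$, $|y_k-x_k|=O(d(x_k))$ and $d(y_k)\asymp d(x_k)$.
\item[(H3)] $u_0\le Cd^a$ for some $a>1-2s$.
\end{itemize}
Under (H3), which allows every compactly supported datum, the quotient $U_0/d$ has positive continuous boundary values
\begin{equation}\label{M}
M(z)=\int_\Omega P(y,z)u_0(y)\,dy,\qquad z\in\partial\Omega,
\end{equation}
where $P$ is the Poisson kernel of $\cL$. If $\sigma<1$, then (H3) implies (H2) with $\gamma=1$. Hypothesis (H2) also holds, with $\gamma=\min\{a+2s,1\}$, when $u_0/d^a$ is positive and continuous in $\bar\Omega$ and $a>b$. See Proposition \ref{data}. For $a\le b$ such data lie above a multiple of $S$, and \eqref{rel} follows by comparison.

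For $\sigma<1$ let $k$ be the probability density on $(0,\infty)$ proportional to
$$\big(|1-r|^{2s-1}-(1+r)^{2s-1}\big)r^b .$$
The equation for the profile of the layer is
\begin{equation}\label{E}
\begin{gathered}
\int_0^\infty k(r)E(Rr^{\gamma-\sigma})\,dr=\int_1^\infty E(Rr)^m\,\frac{dr}{r^2}\quad\mbox{for all } R>0,\\
\int_0^\infty E(r)^m\,\frac{dr}{r^2}=1 .
\end{gathered}
\end{equation}
It involves neither $\Omega$ nor $N$. Our first result is the following.

\begin{teo}[Boundary layer]\label{T1}
Assume that $2s<1-1/m$ and $\gamma\in(\sigma,1]$.

\noindent{\bf Profile:} Problem \eqref{E} has exactly one bounded, nonnegative and nondecreasing solution $E_\gamma$. It is continuous, $E_\gamma(0^+)=0$ and $E_\gamma(\infty)=1$.

\noindent{\bf Convergence:} If $u_0$ satisfies (H1) and (H2), then
\begin{equation}\label{layer}
\frac{t^\nu u(t,x)}{S(x)}-E_\gamma\big(R(t,x)\big)\longrightarrow0
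\end{equation}
as $t\to\infty$, uniformly in $x\in\Omega$, and also as $d(x)\to0$, uniformly in $t>0$.
\end{teo}

Both terms in \eqref{layer} are small very near the boundary. For the data considered in \cite{BFV} we prove that their quotient tends to one. We set
$$\beta=\frac{1}{m-1-2sm}=\frac{\nu}{1-\sigma}.$$

\begin{teo}[Relative error]\label{T2}
Assume that $2s<1-1/m$, and that $u_0$ satisfies (H1) and $u_0\le Cd$. Then $E_1>0$ and
\begin{equation}\label{rel2}
\lim_{t\to\infty}\ \sup_{x\in\Omega}\Big|\frac{t^\nu u(t,x)}{S(x)\,E_1(R(t,x))}-1\Big|=0 .
\end{equation}
Moreover, there is $A=A(m,s)>0$ such that, as $t\to\infty$ and $t^\beta d(x)\to0$,
\begin{equation}\label{slope}
\frac{u(t,x)}{d(x)}=(A+o(1))\,M(z)^{(m-1-2s)\beta}\,t^{2s\beta},
\end{equation}
where $z$ is the point of $\partial\Omega$ nearest to $x$.
\end{teo}

In the critical case the profile degenerates into a step function.

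\begin{teo}[Critical case]\label{T3}
Assume that $2s=1-1/m$ and that $u_0$ satisfies (H1) and (H3). Then, for every $\eps>0$, as $t\to\infty$,
$$\frac{t^\nu u}{S}\to1\ \mbox{ uniformly in }\{R\ge1+\eps\},\qquad
\frac{t^\nu u}{S}\to0\ \mbox{ uniformly in }\{R\le1-\eps\}.$$
On the normal at $z\in\partial\Omega$, the front $R=1$ is located at
$$\log\frac1{d}=(1+o(1))\Big(\frac{M(z)}{c_0}\Big)^{\frac{m-1}m}t^{\frac1m},$$
where $c_0=c_0(m)$ is given in \eqref{c0}.
\end{teo}

\begin{remark}\rm
The profile in \eqref{rel2} depends on $u_0$ through the function $M$, which can be recovered from \eqref{slope}. So the initial datum is not forgotten at the boundary. Observe also that the slope grows while the solution decays. For $m=2$ and $s=1/8$, the solution decays like $t^{-1}$, the layer has width $t^{-2}$, and the slope behaves like $AM(z)^{3/2}t^{1/2}$.
\end{remark}

\begin{remark}\rm
In the critical case we locate the front, but we do not describe the transition inside it, and we do not prove an analogue of \eqref{rel2}.
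\end{remark}

Our method comes from the work of Chen, Felmer and Quaas \cite{CFQ} on large solutions of fractional elliptic equations. They evaluate the operator on powers of $d$ by reduction to a one dimensional integral, they choose barriers according to its sign, and they find a special behavior at the exponent where it vanishes. Here the corresponding integral is
\begin{equation}\label{Lam}
\Lambda(\tau)=\int_0^\infty(r-r^\tau)\,j(r)\,dr,\qquad \tau\in(-2,1+2s),
\end{equation}
where
$$j(r)=\frac{4^ss\,\Gamma(\frac12+s)}{\sqrt\pi\,\Gamma(1-s)}\big(|1-r|^{-1-2s}-(1+r)^{-1-2s}\big).$$
It vanishes at $\tau=1$ and at $\tau=2s-2$, the blow-up rate of the large harmonic functions of Abatangelo and Dupaigne \cite{AD}. The anomalous range is the one where $\Lambda(\sigma)\ge0$.

We apply the barriers to the potential $\cG u$. The use of the equation for the potential goes back to Pierre \cite{Pi}, and was developed for \eqref{P} in \cite{BV,BFV}. The passage to a self-similar limit by rescaling and uniqueness is classical, see \cite{V}. The quantity \eqref{M} plays the role that the first moment has for the dipole solution in \cite{KV}. For a local problem in which relative convergence is limited by a moving front, see \cite{AGQ}.

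The plan of the article is as follows. Section 2 collects known facts and proves two comparison theorems. In Section 3 we estimate $\cL$ on functions of the distance and construct barriers. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 4, 5 and 6, respectively.

\section{Preliminaries and comparison theorems}

From now on $\sigma\le1$. In particular $2s<1$ and $m>1+2s$. Let $p$ be the Dirichlet heat kernel of $\Omega$ and
$$G(x,y)=\frac1{\Gamma(s)}\int_0^\infty p(t,x,y)\,t^{s-1}dt,\qquad J(x,y)=\frac s{\Gamma(1-s)}\int_0^\infty\frac{p(t,x,y)}{t^{1+s}}\,dt .$$
We recall some facts from \cite{SV,AD}. The kernel of $\cG$ is $G$, and
\begin{gather}
\cL f(x)=\int_\Omega\big(f(x)-f(y)\big)J(x,y)\,dy+B(x)f(x),\qquad 0<B\le Cd^{-2s},\label{L}\\
p(t,x,y)\le C\min\Big\{1,\frac{d(x)d(y)}t\Big\}\,t^{-N/2}e^{-c|x-y|^2/t},\label{heat}\\
|x-y|^{N-2s}G(x,y)\asymp|x-y|^{N+2s}J(x,y)\asymp\min\Big\{1,\frac{d(x)d(y)}{|x-y|^2}\Big\}.\label{GJ}
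\end{gather}
We use \eqref{L} as the pointwise definition of $\cL$. The integral converges absolutely when $f$ is bounded and locally Lipschitz, and $\cL f>0$ at a positive maximum of $f$.

If $f$ is bounded, then $\cG f$ is locally H\"older continuous, continuous in $\bar\Omega$ and zero on $\partial\Omega$. If $f$ is also locally H\"older continuous, then $\cG f\in C^{2s+\eps}_{loc}(\Omega)$ for some $\eps>0$, and $\cL\cG f=f$ at every point. The Poisson kernel is $P(y,z)=\lim_{x\to z}G(x,y)/d(x)>0$. We denote by $\Phi$ the first eigenfunction, with $\max\Phi=1$. It is Lipschitz, $\Phi\asymp d$ and $\cL\Phi=\lambda\Phi$ with $\lambda>0$.

The next theorem gathers what we need about \eqref{P}. Part (i) and the identity in (ii) are in \cite{BV}, the monotonicity in time being due to B\'enilan and Crandall \cite{BC}. The rest is in \cite{BFV}.

\begin{teo}\label{known}
Assume (H1), let $u$ be the semigroup solution of \eqref{P} and let $U=\cG u$.
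\begin{itemize}
\item[(i)] $u$ depends monotonically on $u_0$, $0\le u\le\|u_0\|_\infty$, and $t^\nu u$ is nondecreasing in $t$.
\item[(ii)] $u$ is positive and locally H\"older continuous in $(0,\infty)\times\Omega$, and $U(t)=U_0-\int_0^tu^m$.
\item[(iii)] $t^\nu u\to S$ uniformly as $t\to\infty$, and $\cG S=(m-1)S^m$. Moreover, $S^m\asymp d^\sigma$ if $\sigma<1$, and $S^m\asymp d\,(1+|\log d|)^{m\nu}$ if $\sigma=1$.
\end{itemize}
\end{teo}

It follows that $u\le t^{-\nu}S$, and that $U_t=-u^m$ and $\cL U=u$ at every point with $t>0$. Furthermore,
\begin{equation}\label{conc}
U\mbox{ is a concave function of }t^{-\nu},\mbox{ with derivative }(m-1)(t^\nu u)^m .
\end{equation}
When concave functions converge, so do their derivatives, at each point where the limit is differentiable. This is how we will pass from $U$ to $u$.

\begin{teo}[Comparison in $\Omega$]\label{comp}
Let $W$ be continuous in $[0,\infty)\times\bar\Omega$, locally Lipschitz in $x\in\Omega$ and zero on $\partial\Omega$, with $W(0)\le U_0$. Assume that $W_t$ exists and satisfies $W_t\le-(\cL W)_+^m$ at every point where $t>0$ and $W>U$. Then $W\le U$.
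\end{teo}

\noindent{\bf Proof.} Otherwise, for some $T,\eps>0$, the function $W-U-\eps t$ has a positive maximum over $[0,T]\times\bar\Omega$. At the maximum point we have $t>0$, $x\in\Omega$ and $\cL W\ge\cL U=u$. Hence $W_t\ge\eps-u^m\ge\eps-(\cL W)_+^m$, a contradiction. \hfill$\Box$

\medskip

Given $z_k\in\partial\Omega$ and $\rho_k\to0$, let $O_k$ be a rotation taking $e_N$ to the inner normal at $z_k$, and put
$$\Omega_k=\{x:\ z_k+\rho_kO_kx\in\Omega\}.$$
We use the subscript $k$ for objects associated with $\Omega_k$, and the subscript $*$ for those associated with $H=\{x_N>0\}$. The bounds \eqref{L}--\eqref{GJ} hold in $\Omega_k$ with the same constants. The kernels of $H$ are obtained by odd reflection, and
\begin{equation}\label{1D}
\begin{gathered}
\int_{\R^{N-1}}J_*(e_N,(y',r))\,dy'=j(r),\\
\int_{\R^{N-1}}G_*(e_N,(y',r))\,dy'=c_s\big(|1-r|^{2s-1}-(1+r)^{2s-1}\big),\quad c_s>0.
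\end{gathered}
\end{equation}

\begin{lemma}\label{ker}
Let $x_k\in\Omega_k$ converge to $x\in\bar H$, and let $y\in H\setminus\{x\}$. Then
$$\frac{G_k(x_k,y)}{d_k(x_k)}\to\frac{G_*(x,y)}{x_N},\qquad \frac{J_k(x_k,y)}{d_k(x_k)}\to\frac{J_*(x,y)}{x_N},$$
where the limits are understood as normal derivatives if $x_N=0$. If $x\in H$ and $0\le a<1-2s$, then $G_k(x_k,\cdot)\,d_k^a\to G_*(x,\cdot)\,y_N^a$ in $L^1(\R^N)$, the functions being extended by zero.
\end{lemma}

\noindent{\bf Proof.} The boundaries $\partial\Omega_k$ converge to $\partial H$ in $C^2_{loc}$. The difference between the Gauss kernel with pole $y$ and $p_k(\cdot,\cdot,y)$ solves the heat equation. It is bounded uniformly for large $k$, vanishes at $t=0$, and equals the Gauss kernel on $\partial\Omega_k$. The local H\"older estimates for the gradient up to the boundary are uniform in $k$, and the limiting problem in $H$ has only one bounded solution. Therefore $p_k(t,x_k,y)/d_k(x_k)\to p_*(t,x,y)/x_N$ for each $t>0$, and \eqref{heat} allows us to integrate in $t$.

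For the last assertion, \eqref{GJ} bounds the functions by $C|x_k-y|^{2s-N}$ on bounded sets and by $C|y|^{a+2s-1-N}$ for large $|y|$. \hfill$\Box$

\medskip

We also need a comparison theorem in $H$, for solutions that are not known to be continuous. For $\sigma<1$, let $\cS$ be the class of Borel functions $v$ on $(0,\infty)\times H$ such that
\begin{itemize}
\item[(S1)] $0\le v\le Ct^{-\nu}x_N^b$, and $t^\nu v$ is nondecreasing and left continuous in $t$;
\item[(S2)] $V(t):=\cG_*v(t)=\int_t^\infty v^m$ at every point.
\end{itemize}
By \eqref{1D} and homogeneity, $\cG_*x_N^b$ is a finite positive multiple of $x_N^\sigma$. In particular $V\le Ct^{-\nu}x_N^\sigma$.

We use the domination principle: if $f,g\ge0$ and $\cG_*f\le\cG_*g$ on $\{f>0\}$, then $\cG_*f\le\cG_*g$ in $H$, see \cite{BG}. Indeed, $\cG_*$ is the potential kernel of the subordinate killed Brownian motion $X$. If $T$ is its entrance time into a compact set $K\subset\{f>0\}$, then
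$$\cG_*(f1_K)(x)=\mathbb E_x\big[\cG_*(f1_K)(X_T)\big]\le\mathbb E_x\big[\cG_*g(X_T)\big]\le\cG_*g(x),$$
and it remains to let $K$ exhaust $\{f>0\}$ up to a null set.

\begin{teo}[Comparison in $H$]\label{compH}
Let $v,\tilde v\in\cS$ and $t_0,t_1>0$. If $\tilde V(t_0)\le V(t_1)$, then $\tilde V(t_0+t)\le V(t_1+t)$ for all $t>0$.
\end{teo}

\noindent{\bf Proof.} Fix $\eps>0$ and define, for $t\ge0$,
$$f(t)=\frac1\eps\int_0^\eps\tilde v(t_0+t+r)\,dr,\qquad g(t)=v(t_1+t).$$
Then $f,g\le Cx_N^b$ and $|f(t)-f(t')|\le C|t-t'|x_N^b$, with constants depending on $\eps$, $t_0$ and $t_1$. Since $\tilde V$ is nonincreasing in time, $\cG_*f(0)\le\cG_*g(0)$.

Let $0<h<1$. By (S2) and Jensen's inequality,
$$\cG_*f(t+h)-\cG_*f(t)\le-\int_t^{t+h}f^m\le-hf(t+h)^m+Ch^2x_N^\sigma .$$
By (S1) we have $g\le(1+Ch)\,g(t+h)$ on $[t,t+h]$, so that
$$\cG_*g(t+h)-\cG_*g(t)\ge-hg(t+h)^m-Ch^2x_N^\sigma .$$
Suppose that $\cG_*(f-g)(t)\le\theta x_N^\sigma$ with $\theta\ge0$. Then
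$$\cG_*(f-g)(t+h)\le(\theta+2Ch^2)\,x_N^\sigma$$
on the set where $f(t+h)>g(t+h)$. As $x_N^\sigma$ is the potential of a positive function, the domination principle extends this inequality to $H$.

By induction, $\cG_*(f-g)(nh)\le2Cnh^2x_N^\sigma$. We conclude by taking $h=t/n$, letting $n\to\infty$, and then letting $\eps\to0$. \hfill$\Box$

\section{Some estimates}

We begin with the sign of the function $\Lambda$ defined in \eqref{Lam}.

\begin{proposition}\label{sign}
$\Lambda$ is positive in $(2s-2,1)$, vanishes at both endpoints, and $\Lambda'(1)<0$.
\end{proposition}

\noindent{\bf Proof.} Since $j(1/r)=r^{1+2s}j(r)$, the change of variable $r\mapsto1/r$ in $(0,1)$ gives
$$\Lambda(\tau)=\int_1^\infty(r-r^\tau)(1-r^{2s-2-\tau})\,j(r)\,dr,$$
from which all the assertions follow. \hfill$\Box$

\medskip

We fix $\phi\in C^2(\bar\Omega)$ with $0<\phi\le1/e$ in $\Omega$ and $\phi=d$ near $\partial\Omega$, and we set $\ell=\log(1/\phi)\ge1$.

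\begin{proposition}\label{power}
The following holds as $d(x)\to0$.
\begin{itemize}
\item[(i)] If $0<\tau<1$, then $\cL\phi^\tau=(\Lambda(\tau)+o(1))\,d^{\tau-2s}$.
\item[(ii)] Let $h=\mu\phi$, with $\mu\in C^2(\bar\Omega)$ positive. Let $L=m\nu\log\ell+L_1$, with $L_1$ Lipschitz in $\bar\Omega$. Let $\chi\in C^2(\R)$ satisfy $\chi'>0$ and $|\chi''|\le q\chi'$. Then
$$\cL\big(h\chi(L)\big)=\chi(L)\,O(d)+\big(m\nu|\Lambda'(1)|+o(1)\big)\,\chi'(L)\,\frac{h\,d^{-2s}}{\ell},$$
where $O(d)$ and $o(1)$ depend on $\chi$ only through $q$.
\end{itemize}
\end{proposition}

\noindent{\bf Proof.} We first check that $\cL h=O(d)$. By \eqref{heat} we have $e^{t\Delta}1\le Cd/\sqrt t$. As $\Delta h$ is bounded and $|h|\le C\Phi$, we get $|h-e^{t\Delta}h|\le Cd\min\{\sqrt t,1\}$. Since $2s<1$, the claim follows from
$$\cL h=\frac s{\Gamma(1-s)}\int_0^\infty(h-e^{t\Delta}h)\,t^{-1-s}\,dt .$$
Next, \eqref{L} gives the identity
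\begin{equation}\label{prod}
\cL(hg)(x)=g(x)\cL h(x)+\int_\Omega h(y)\big(g(x)-g(y)\big)J(x,y)\,dy .
\end{equation}
Along any sequence $x\to\partial\Omega$ we rescale around the nearest boundary point with $\rho=d(x)$, so that $x$ becomes $e_N$. We denote by $r$ the rescaled distance $|y-x|/d(x)$.

(i) Take $h=\phi$ and $g=\phi^{\tau-1}$. After rescaling and dividing by $d(x)^{\tau-2s}$, the integrand in \eqref{prod} tends to $(y_N-y_N^\tau)J_*(e_N,y)$ by Lemma \ref{ker}. By \eqref{GJ} it is bounded by $C\min\{r^{1-N-2s},r^{-N-2s}\}$. We conclude using \eqref{1D}.

(ii) Take $g=\chi(L)$. The hypothesis on $\chi$ gives
$$\chi(L(x))-\chi(L(y))=\chi'(L(x))\,\big(L(x)-L(y)\big)\,e^{\vartheta},\qquad|\vartheta|\le q|L(x)-L(y)| .$$
Let $D=|\log(\phi(y)/\phi(x))|$. Since $\ell\ge1$,
$$\Big|\log\frac{\ell(x)}{\ell(y)}\Big|\le\min\Big\{\log(1+D),\ \frac{D(1+D)}{\ell(x)}\Big\}.$$
Moreover, $|L_1(x)-L_1(y)|\le Cd(x)^s\min\{r,r^s\}$ and $\ell(x)d(x)^s\to0$. Thus $e^\vartheta\le C(1+D)^{qm\nu}$.

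After rescaling and dividing by $\chi'(L(x))h(x)d(x)^{-2s}/\ell(x)$, the integrand in \eqref{prod} is therefore bounded by $C\min\{r^{1-N-2s},r^{-N-s/2}\}$, and it tends to $m\nu\,y_N\log y_N\,J_*(e_N,y)$. By \eqref{1D} the integral of the limit is $-m\nu\Lambda'(1)$. The argument is unchanged if $\chi$ varies along the sequence with $q$ fixed. \hfill$\Box$

\medskip

We can now find the exact boundary behavior of $S$. Define
$$\psi=\phi^\sigma,\ \ \kappa=\Lambda(\sigma)\ \mbox{ if }\sigma<1,\qquad\quad \psi=\phi\,\ell^{m\nu},\ \ \kappa=m\nu|\Lambda'(1)|\ \mbox{ if }\sigma=1,$$
and
\begin{equation}\label{c0}
c_0=\big((m-1)\kappa^m\big)^{-\nu}.
\end{equation}

\begin{proposition}\label{Sasy}
As $d(x)\to0$, we have $\cG S/\psi\to c_0$ and $S/\psi^{1/m}\to\kappa c_0$.
\end{proposition}

\noindent{\bf Proof.} By Proposition \ref{power}, with $\chi(r)=e^r$ when $\sigma=1$, we have $\cL\psi=(\kappa+o(1))\psi^{1/m}$. Let $\theta=\limsup_{d\to0}\cG S/\psi$, which is finite and positive by Theorem \ref{known}.

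If $\theta'>\kappa^{-1}(\nu\theta)^{1/m}$, then $S=(\nu\cG S)^{1/m}\le\theta'\cL\psi$ near $\partial\Omega$. Hence $\cL(\cG S-\theta'\psi-C\Phi)\le0$ in $\Omega$ for $C$ large, and so $\cG S\le\theta'\psi+C\Phi$. As $\Phi=o(\psi)$, we obtain $\theta\le\kappa^{-1}(\nu\theta)^{1/m}$, that is, $\theta\le c_0$. The symmetric argument shows that the lower limit is at least $c_0$. The second limit follows from $S^m=\nu\cG S$. \hfill$\Box$

\medskip

For $\sigma<1$ we put $S_*=\kappa c_0x_N^b$. Rescaling the equation for $S$ and using Lemma \ref{ker}, we find
\begin{equation}\label{S*}
\cG_*S_*=(m-1)S_*^m=c_0x_N^\sigma .
\end{equation}

The next proposition provides the two barriers needed when $\sigma<1$.

\begin{proposition}\label{barr}
Assume $\sigma<1$ and (H1).
\begin{itemize}
\item[(i)] If (H2) holds, then for each $\eps>0$ there is $K$ such that
$$U_0^{1-m}\le U(t)^{1-m}\le(1+\eps)U_0^{1-m}+Kt\,d^{-2sm}\quad\mbox{in }\Omega,\ \mbox{ for all }t\ge0 .$$
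\item[(ii)] If $u_0\le Cd$, then $\int_0^tu^m\le C(1+t)^{(m-1)\beta}d^m$ for all $t\ge0$, and $u(1)\le Cd$.
\end{itemize}
\end{proposition}

\noindent{\bf Proof.} (i) The first inequality is $U\le U_0$. By (H2) and the continuity of $U_0>0$, the quotient $U_0(y)/U_0(x)$ is uniformly close to $1$ for $|y-x|\le\eta d(x)$, if $\eta$ is small. We mollify $U_0$ at the scale $\eta d(x)$ and multiply by a constant slightly less than $1$. This gives a locally Lipschitz function $W_0$ with
$$(1+\eps)^{-\nu}U_0\le W_0\le U_0,\qquad|\nabla\log W_0|\le C_\eps/d .$$
Define $W=(W_0^{1-m}+Ktd^{-2sm})^{-\nu}$. The gradient of $\log W$ is a convex combination of those of $\log W_0$ and $\log d^\sigma$. Hence $|\nabla\log W|\le C_\eps/d$, with a constant independent of $K$ and $t$.

In \eqref{L} we use this bound for $|y-x|<d(x)/2$, and $W(y)\ge0$ elsewhere. We obtain $\cL W\le C_\eps Wd^{-2s}$. Since $W_t=-\nu KW^md^{-2sm}$, Theorem \ref{comp} gives $W\le U$ when $K$ is large.

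(ii) By monotonicity with respect to $u_0$ and the invariance $u\mapsto cu(c^{m-1}t)$, we may assume that $u_0=\Phi$, so that $U_0=\Phi/\lambda$. Let
$$\rho=(1+Kt)^{-\beta},\qquad Z=\min\{\rho^{1-m}\Phi^m,\Phi\},\qquad W=(\Phi-Z)/\lambda .$$
Consider a point where $W>0$, that is, $\Phi(x)<\rho$. For $|y-x|<d(x)/2$ we have $|\nabla Z(y)|\le C\rho^{1-m}d(x)^{m-1}$. For the other points $d(y)\le3|y-x|$. Using \eqref{GJ} and $m>1+2s$, we get
$$-\cL Z(x)\le C\rho^{1-m}d^{m-2s}+Cd\int_0^\infty\min\{\rho^{1-m}r^m,r\}\,\frac{dr}{r^{2+2s}}\le C\rho^{-2s}\Phi(x).$$
Thus $\cL W\le C\rho^{-2s}\Phi$ at this point, while $-\lambda W_t=(m-1)\beta K\rho^{-2sm}\Phi^m$. For $K$ large, Theorem \ref{comp} yields $\int_0^tu^m=U_0-U\le Z/\lambda$. Finally, $u(1)^m\le C\int_1^2u^m$ by Theorem \ref{known}(i). \hfill$\Box$

\medskip

We close the section by verifying our claims about the hypotheses.

\begin{proposition}\label{data}
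Assume (H1).
\begin{itemize}
\item[(i)] Under (H3), $U_0/d$ extends to a positive continuous function in $\bar\Omega$, with boundary values \eqref{M}.
\item[(ii)] If $\sigma<1$, $a>b$ and $u_0=\mu d^a$, with $\mu\in C(\bar\Omega)$ positive, then (H2) holds with $\gamma=\min\{a+2s,1\}$.
\end{itemize}
\end{proposition}

\noindent{\bf Proof.} (i) For $r\ge d(x)$, \eqref{GJ} gives
$$\int_{|y-x|<r}G(x,y)\,d(y)^a\,dy\le Cd(x)\,r^{a+2s-1}.$$
So we may let $x\to z$ under the integral defining $U_0(x)/d(x)$.

(ii) The case $a>1-2s$ follows from (i). If $a<1-2s$, Lemma \ref{ker} shows that $U_0(x)/d(x)^{a+2s}$ tends to a fixed positive multiple of $\mu(z)$ as $x\to z\in\partial\Omega$.

Let $a=1-2s$. Take $x_k,y_k$ as in (H2), and let $z_k$ be the boundary point nearest to $x_k$. We split the integrals defining $U_0/d$ at $x_k$ and at $y_k$ over the dyadic annuli centered at $z_k$. By \eqref{GJ}, for $n$ large, each annulus with radius between $nd(x_k)$ and $1/n$ contributes an amount comparable to $1$. The rest of $\Omega$ contributes at most a constant depending on $n$. By Lemma \ref{ker}, applied at the scale of the annulus, the two contributions of each of these annuli differ by an amount that tends to $0$ as $n\to\infty$, uniformly. The number of annuli tends to infinity with $k$, so the quotient in (H2) tends to $1$. \hfill$\Box$

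\section{Proof of the boundary layer result}

In this section $\sigma<\gamma\le1$, and we write $\omega=(m-1)(\gamma-\sigma)>0$. We denote by $\cS_\gamma$ the set of $v\in\cS$ that take the initial potential $x_N^\gamma$ in the following sense:
\begin{itemize}
\item[(S3)] For each $\eps>0$ there is $K$ such that $1\le(x_N^\gamma/V)^{m-1}\le1+\eps+Ktx_N^\omega$.
\end{itemize}

\begin{lemma}\label{uniq}
The set $\cS_\gamma$ has at most one element.
\end{lemma}

\noindent{\bf Proof.} Let $v,\tilde v\in\cS_\gamma$ and $\alpha>1$. The function $\alpha v(\alpha^{m-1}t)$ belongs to $\cS$, and its potential is $V_\alpha(t)=\alpha V(\alpha^{m-1}t)$. By (S3) there are $\theta\in(0,1)$ and $K$ such that
$$\big(x_N^\gamma/V_\alpha(t_1)\big)^{m-1}\le\theta+Kt_1x_N^\omega\quad\mbox{for all }t_1>0 .$$
On the other hand, (S1) and (S3) give, for some $c>0$ and all $t_0>0$,
$$\big(x_N^\gamma/\tilde V(t_0)\big)^{m-1}\ge\max\{1,ct_0x_N^\omega\}\ge\theta+(1-\theta)ct_0x_N^\omega .$$
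Hence $\tilde V(t_0)\le V_\alpha(t_1)$ if $t_1$ is small enough. Theorem \ref{compH} implies $\tilde V(t_0+t)\le V_\alpha(t_1+t)\le V_\alpha(t)$.

Letting $t_0\to0$ and $\alpha\to1$, we get $\tilde V\le V$, and equality follows by symmetry. Finally, $v^m$ is the left time derivative of $-V$, so $\tilde v=v$. \hfill$\Box$

\medskip

Given $z_k\in\partial\Omega$, $\rho_k\to0$ and $\mu_k>0$, we set $T_k=\rho_k^{2sm}\mu_k^{1-m}$ and
\begin{equation}\label{resc}
u_k(t,x)=\frac{\rho_k^{2s}}{\mu_k}\,u(T_kt,z_k+\rho_kO_kx),\qquad U_k(t,x)=\frac{1}{\mu_k}\,U(T_kt,z_k+\rho_kO_kx).
\end{equation}
Then $U_k=\cG_ku_k$ and $\partial_tU_k=-u_k^m$ in $\Omega_k$. By Theorem \ref{known},
\begin{equation}\label{uk}
u_k\le Ct^{-\nu}d_k^{\,b}.
\end{equation}

\begin{lemma}\label{compact}
Assume (H1) and (H2), and suppose that $U_k(0)\to x_N^\gamma$ locally uniformly in $H$. Then there is $v\in\cS_\gamma$ such that $U_k\to V$ locally uniformly in $[0,\infty)\times H$, where $V(0)=x_N^\gamma$. Moreover, $u_k(t,x)\to v(t,x)$ at every point where $v(\cdot,x)$ is continuous.
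\end{lemma}

\noindent{\bf Proof.} By \eqref{uk} and the $L^1$ convergence in Lemma \ref{ker}, the functions $U_k$ are locally bounded and equicontinuous in $(0,\infty)\times H$. So a subsequence converges locally uniformly to a function $V\le Ct^{-\nu}x_N^\sigma$, which is concave in $t^{-\nu}$.

Define $v\ge0$ so that $v^m$ is the left time derivative of $-V$. By \eqref{conc}, $u_k\to v$ at the points where $v$ is continuous in time, and hence almost everywhere. Then (S1) holds and $V(t)=\int_t^\infty v^m$. Lemma \ref{ker} and dominated convergence give $V(t)=\cG_*v(t)$ for almost every $t$, and then for every $t$ by left continuity.

The inequalities in Proposition \ref{barr}(i) are invariant under \eqref{resc}. They give (S3) and the uniform convergence up to $t=0$. By Lemma \ref{uniq}, the whole sequence converges. \hfill$\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{T1} (Profile).} By Proposition \ref{data}, the datum $u_0=d^{\gamma-2s}$ satisfies (H2). Apply Lemma \ref{compact} with $\mu_k=U_0(z_k+\rho_kO_ke_N)$. We see that $\cS_\gamma$ consists of exactly one function $v$.

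The set $\cS_\gamma$ is invariant under translations parallel to $\partial H$ and under the maps $v\mapsto r^{2s-\gamma}v(r^{-\omega}t,rx)$, $r>0$. Therefore
\begin{equation}\label{self}
v(t,x)=t^{-\nu}S_*(x)\,E\big(R_*(t,x)\big),\qquad R_*(t,x)=c_0^{-1}t^\nu x_N^{\gamma-\sigma},
\end{equation}
with $E$ bounded, nonnegative and nondecreasing. For any function of this form, \eqref{1D} and \eqref{S*} give
\begin{align*}
\cG_*v(t)&=c_0t^{-\nu}x_N^\sigma\int_0^\infty k(r)E(R_*r^{\gamma-\sigma})\,dr,\\
\int_t^\infty v^m&=c_0t^{-\nu}x_N^\sigma\int_1^\infty E(R_*r)^m\,\frac{dr}{r^2}=x_N^\gamma\int_{R_*}^\infty E(r)^m\,\frac{dr}{r^2}.
\end{align*}
So (S2) is the first equation in \eqref{E}. Given (S2), condition (S3) is equivalent to the second one. Here we use that $\int_R^\infty E^mr^{-2}dr\ge c/R$ for large $R$ when $E\not\equiv0$. This proves existence.

Let now $E$ be any bounded, nonnegative, nondecreasing solution of \eqref{E}. The right hand side of the first equation equals $R\int_R^\infty E^mr^{-2}dr$, so it is locally Lipschitz in $R$. Suppose that $E$ has a jump of size $\delta>0$ at $R_0$. Between $R_0$ and $(1+h)R_0$ the left hand side then increases by at least
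$$\delta\int_{(1+h)^{-1/(\gamma-\sigma)}}^1k(r)\,dr\ge c\,\delta h^{2s}$$
for small $h$, which is impossible because $2s<1$. Thus $E$ is continuous, \eqref{self} defines an element of $\cS_\gamma$, and uniqueness follows from Lemma \ref{uniq}.

The second equation in \eqref{E} forces $E(0^+)=0$ and $E(\infty)>0$. Letting $R\to\infty$ in the first one gives $E(\infty)=E(\infty)^m$, so $E(\infty)=1$. \hfill$\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{T1} (Convergence).} Let $\rho_k=d(x_k)\to0$, let $z_k$ be the boundary point nearest to $x_k$, and let $\mu_k=U_0(x_k)$. By (H2), $U_k(0)\to x_N^\gamma$ locally uniformly. Since $E_\gamma$ is continuous, Lemma \ref{compact} gives $u_k(t,e_N)\to v(t,e_N)$ for every $t>0$.

Consider the two functions of $t$
$$\frac{(T_kt)^\nu u(T_kt,x_k)}{S(x_k)}=\frac{t^\nu u_k(t,e_N)}{\rho_k^{-b}S(x_k)},\qquad E_\gamma\big(R(T_kt,x_k)\big)=E_\gamma\Big(\frac{t^\nu\rho_k^\sigma}{\cG S(x_k)}\Big).$$
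By Proposition \ref{Sasy} and \eqref{self}, both converge pointwise to $E_\gamma(t^\nu/c_0)$. They are nondecreasing with values in $[0,1]$, and their limit is continuous and goes from $0$ to $1$. Hence the convergence is uniform in $t\in(0,\infty)$. This proves \eqref{layer} as $d(x)\to0$.

On compact subsets of $\Omega$, both terms in \eqref{layer} tend to $1$ uniformly as $t\to\infty$. This completes the proof. \hfill$\Box$

\section{Proof of the convergence in relative error}

In this section $\sigma<1$, $u_0\le Cd$, and $v$ is the element of $\cS_1$. We must study the region where $R$ is small. The idea is that diffusion at the scale $d(x)$ is negligible there, so that $u$ is produced by jumps from the layer.

Let $t_k\to\infty$ and $t_k^\beta d(x_k)\to0$, and let $z_k$ be the boundary point nearest to $x_k$. In \eqref{resc} we choose
$$\rho_k=\big(M(z_k)^{m-1}t_k\big)^{-\beta},\qquad\mu_k=M(z_k)\rho_k .$$
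Then $T_k=t_k$ and $U_k(0)\to x_N$ locally uniformly. The point $x_k$ becomes $\eps_ke_N$, where $\eps_k=d(x_k)/\rho_k\to0$.

\begin{proposition}\label{sub}
There is $A>0$, independent of the sequences, such that $u_k(1,\eps_ke_N)/\eps_k\to A$.
\end{proposition}

\noindent{\bf Proof.} Let $\theta_k=1/t_k$ and, for $\theta_k\le t\le2$,
$$w_k(t)=\int_{\theta_k}^tu_k^m=U_k(\theta_k)-U_k(t).$$
By Proposition \ref{barr}(ii) and $U_0\le Cd$,
\begin{equation}\label{wk}
0\le w_k\le C\min\{d_k^m,d_k\},\qquad u_k(\theta_k)\le C\rho_k^{2s}d_k .
\end{equation}
By Lemma \ref{compact}, $w_k\to w:=x_N-V$ locally uniformly in $H$, uniformly in $t$. We define
$$a(t)=\int_Hw(t,y)\,\partial_{x_N}J_*(0,y)\,dy,\qquad t\in[0,2].$$
The kernel is a positive multiple of $y_N|y|^{-N-2-2s}$. Since $m>1+2s$, \eqref{wk} shows that $a$ is finite and continuous. Also $A:=a(1)>0$, because $V(1)\le Cx_N^\sigma$ and so $w(1)\not\equiv0$.

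\smallskip
\noindent{\it Step 1: the equation near $\eps_ke_N$.} We claim that, uniformly for $|x-\eps_ke_N|\le\eps_k/4$ and $\theta_k\le t\le2$,
\begin{equation}\label{ode}
u_k(t,x)=a(t)d_k(x)+I_k(t,x)+o(\eps_k),
\end{equation}
where
$$I_k(t,x)=\int_{|y-x|<\eps_k/4}\big(w_k(t,y)-w_k(t,x)\big)J_k(x,y)\,dy .$$
We start from the pointwise identity $u_k(t)=u_k(\theta_k)-\cL_kw_k(t)$. By \eqref{wk}, the first term is $o(\eps_k)$, and
$$w_k(t,x)\Big(B_k(x)+\int_{|y-x|\ge\eps_k/4}J_k(x,y)\,dy\Big)\le C\eps_k^{m-2s}=o(\eps_k).$$
For $|y-x|\ge\eps_k/4$ we have $d_k(y)\le|y|\le6|y-x|$. Hence \eqref{GJ} gives
$$w_k(t,y)\,\frac{J_k(x,y)}{d_k(x)}\le C\,\frac{\min\{|y|^m,|y|\}}{|y|^{N+1+2s}},$$
which is integrable. By Lemma \ref{ker} and dominated convergence, the integral of the left hand side over $\{|y-x|\ge\eps_k/4\}$ equals $a(t)+o(1)$, along any sequence of admissible points $(t,x)$. This proves \eqref{ode}.

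\smallskip
\noindent{\it Step 2: removing $I_k$.} Let $\hat w_k(t,x)=\eps_k^{-m}w_k(t,\eps_kx)$ on the cylinder
$$Q_k=[\theta_k,2]\times\bar B_{1/2}(e_N).$$
There is $C_0$ such that $0\le\hat w_k\le C_0$ in $Q_k$ and $\int_0^2a^m\le C_0$. Fix $\eta\in(0,1/4)$ and $K=C_0/\eta^2$. Suppose that
$$\hat w_k(t,x)-K|x-e_N|^2-\int_{\theta_k}^t\big((1+\eta)a+\eta\big)^m$$
has a positive maximum over $Q_k$. At the maximum point, $t>\theta_k$ and $|x-e_N|<\eta$. The time derivative gives
$$u_k(t,\eps_kx)/\eps_k\ge(1+\eta)a(t)+\eta .$$
Moreover, $\hat w_k(t,y)-\hat w_k(t,x)\le K|y-x|$ for $|y-x|<1/4$, so that $I_k(t,\eps_kx)\le CK\eps_k^{m-2s}=o(\eps_k)$. Since $d_k(\eps_kx)\le(1+\eta)\eps_k$, this contradicts \eqref{ode} for large $k$.

Similarly, suppose that
$$\hat w_k(t,x)+K|x-e_N|^2+\eta(t-\theta_k)-\int_{\theta_k}^t\big((1-\eta)a-\eta\big)_+^m$$
has a negative minimum over $Q_k$. Again $t>\theta_k$ and $|x-e_N|<\eta$ at the minimum point. There we find
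$$u_k(t,\eps_kx)/\eps_k\le(1-\eta)a(t)-\eta,\qquad I_k(t,\eps_kx)\ge-CK\eps_k^{m-2s}.$$
Since $d_k(\eps_kx)\ge(1-\eta)\eps_k$, this also contradicts \eqref{ode} for large $k$.

We evaluate the two resulting inequalities at $x=e_N$, and let $k\to\infty$ and then $\eta\to0$. We obtain $\hat w_k(t,e_N)\to\int_0^ta^m$ for $0<t\le2$. By \eqref{conc} the time derivatives converge at $t=1$, which is the assertion. \hfill$\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{T2}.} In the original variables, Proposition \ref{sub} reads
$$u(t_k,x_k)=(A+o(1))\,M(z_k)\rho_k^{-2s}d(x_k).$$
This is \eqref{slope}, because $1+2s(m-1)\beta=(m-1-2s)\beta$.

Next, take any sequence $\eps_k\to0$ and a fixed point $z_k=z$. By Lemma \ref{compact} we may choose $t_k\ge k$ so large that
$$|u_k(1,\eps_ke_N)-v(1,\eps_ke_N)|\le\eps_k/k .$$
Proposition \ref{sub} then shows that $v(1,\xi e_N)/\xi\to A$ as $\xi\to0$. In view of \eqref{self}, this means that
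\begin{equation}\label{E0}
\kappa c_0\,\xi^b\,E_1\big(\xi^{1-\sigma}/c_0\big)=(A+o(1))\,\xi\qquad\mbox{as }\xi\to0 .
\end{equation}
Thus $A$ depends only on $m$ and $s$. Since $E_1$ is nondecreasing, it is positive everywhere.

It suffices to prove \eqref{rel2} along sequences $(t_k,x_k)$ with $t_k\to\infty$, on which $R$ either stays away from $0$ or tends to $0$. In the first case we use Theorem \ref{T1} and $E_1>0$.

In the second case $t_k^\beta d(x_k)\to0$. By Propositions \ref{Sasy} and \ref{data},
$$R(t_k,x_k)=(1+o(1))\,\frac{\eps_k^{1-\sigma}}{c_0},\qquad t_k^{-\nu}S(x_k)=(1+o(1))\,\mu_k\rho_k^{-2s}\,\kappa c_0\,\eps_k^b .$$
By \eqref{E0}, we get $t_k^{-\nu}S(x_k)E_1(R(t_k,x_k))=(A+o(1))\,\mu_k\rho_k^{-2s}\eps_k$. By Proposition \ref{sub}, the same formula holds for $u(t_k,x_k)$. \hfill$\Box$

\section{Proof of the result in the critical case}

Now $\sigma=1$, so that $2sm=m-1$ and $\psi=\phi\,\ell^{m\nu}$. We know that $U\le\min\{U_0,t^{-\nu}\cG S\}$, and we prove that this bound is asymptotically exact.

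\begin{proposition}\label{min}
Under (H1) and (H3),
$$\frac{U(t,x)}{\min\{U_0(x),\,t^{-\nu}\cG S(x)\}}\to1\qquad\mbox{as }t\to\infty\mbox{ and }d(x)\to0 .$$
\end{proposition}

\noindent{\bf Proof.} Fix $\eps\in(0,1)$ and $q\ge1$. By Proposition \ref{data} there is $h=\mu\phi$, with $\mu\in C^2(\bar\Omega)$ positive, such that $(1-\eps)U_0\le h\le U_0$. By Proposition \ref{Sasy} there is a function $Y$ such that $Y/\psi$ is positive and Lipschitz in $\bar\Omega$, $Y<\cG S$ in $\Omega$, and $Y=(1-\eps)c_0\psi$ near $\partial\Omega$. For $T\ge1$ and $\tau=(T+t)^{-\nu}$ we define
$$W=\big(h^{-q}+(\tau Y)^{-q}\big)^{-1/q}=h\,\chi(L+\log\tau),$$
where $L=\log(Y/h)$ and $\chi(r)=(1+e^{-qr})^{-1/q}$. A computation gives
$$\chi'=\frac{\chi}{1+e^{qr}},\qquad|\chi''|\le q\chi',\qquad\chi'\le e^r .$$

Below, $\chi$ and $\chi'$ are evaluated at $L+\log\tau$. Since $\tau\le1$, we have $\chi\le C\ell^{qm\nu}\chi'$. So the first term in Proposition \ref{power}(ii) is absorbed by the second one, and
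$$\cL W=(\kappa+o(1))\,h\chi'\,\frac{d^{-2s}}{\ell}\qquad\mbox{as }d\to0,$$
uniformly in $t$ and $T$. Using $h\chi'\le\tau Y$ and \eqref{c0}, we find near the boundary
\begin{align*}
(\cL W)_+^m&\le(\kappa^m+o(1))\,h\chi'\,(\tau Y)^{m-1}d^{1-m}\ell^{-m}\\
&=\big((1-\eps)^{m-1}+o(1)\big)\,\nu\tau^{m-1}h\chi' .
\end{align*}
On the other hand, $-W_t=\nu\tau^{m-1}h\chi'$. Hence there is $\delta>0$, independent of $T$, such that $W_t\le-(\cL W)_+^m$ wherever $d<\delta$.

On the compact set $\{d\ge\delta\}$ we have $t^\nu U\to\cG S>Y$ uniformly. So there is $T\ge1$ such that $U(t)\ge t^{-\nu}Y$ on this set for $t\ge T$. As $U$ is nonincreasing in time, it follows that $U\ge\tau Y\ge W$ there for all $t\ge0$.

Since $W(0)\le h\le U_0$, Theorem \ref{comp} gives
$$U\ge W\ge2^{-1/q}\min\{h,\tau Y\}\quad\mbox{in }[0,\infty)\times\Omega .$$
The lower limit of the quotient in the statement is therefore at least $2^{-1/q}(1-\eps)$. We let $\eps\to0$ and $q\to\infty$. \hfill$\Box$

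\medskip

\noindent{\bf Proof of Theorem \ref{T3}.} On compact subsets of $\Omega$ we have $R\to\infty$ and $t^\nu u/S\to1$ uniformly. So it suffices to consider points $x_k$ with $d(x_k)\to0$.

We use $r=1/R(t,x_k)$ as the time variable and put $F_k(r)=U(t,x_k)/U_0(x_k)$. By \eqref{conc}, $F_k$ is concave and
$$F_k'(r)=\Big(\frac{t^\nu u(t,x_k)}{S(x_k)}\Big)^m\in[0,1].$$
Since $U_0(x_k)/\cG S(x_k)\to0$, the time corresponding to a fixed $r$ tends to infinity with $k$. By Proposition \ref{min}, $F_k(r)\to\min\{1,r\}$. Hence $F_k'(r)\to1$ for $r<1$ and $F_k'(r)\to0$ for $r>1$. By monotonicity, the convergence is uniform outside any neighborhood of $r=1$.

Finally, by Propositions \ref{Sasy} and \ref{data}, on the normal at $z$ we have
$$R=(1+o(1))\,\frac{t^\nu M(z)}{c_0\,(\log(1/d))^{m\nu}}\qquad\mbox{as }d\to0,$$
which gives the position of the front. \hfill$\Box$

\end{document}
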